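\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\del}{\delta}
\newcommand{\om}{\omega}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\U}{{\mathbb U}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ll}{{\mathbb L}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
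\newcommand{\pl}{\partial}
\newcommand{\iy}{\infty}

\begin{document}

\title[Trimmed BRW: a short proof]{Trimmed branching random walk:\\ a short proof of the hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the trimmed branching random walk, $N$ particles move and branch on $(\eps\Z)^d$, and each birth is offset by a death at a site of maximal occupancy. Atar, Mytnik and Wolansky proved that the free obstacle problem
\[
\pl_tu=\Delta u-\nabla\cdot(bu)+u-\beta,
\]
in which $\beta$ removes mass at unit rate from the maximizers of $u(\cdot,t)$, has a unique solution, and that this solution is the hydrodynamic limit. We give a short proof of their theorem. A solution is constructed by alternating the linear flow with truncation from above. One $\Ll_2$ estimate then compares the particle density with an arbitrary solution, which gives convergence and uniqueness together. No limit at fixed $\eps$ and no tightness argument for the particle system is needed. For i.i.d.\ initial positions, the proof gives convergence whenever $\eps\to0$ and $N\eps^{d+2}\to\iy$.
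\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and main result}
A population of $N$ particles lives on the grid $\calS_\eps=(\eps\Z)^d$. Each particle performs a random walk and gives birth at rate $1$, and at every birth a site of maximal occupancy loses one particle. This model was introduced by Atar, Mytnik and Wolansky \cite{AMW}, who identified its hydrodynamic limit. Our purpose is to give a simpler proof of their result.

Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$, and put $k_j=e_j$, $k_{j+d}=-e_j$. A particle at $x$ steps to $x+\eps k_i$ at rate $r_{\eps,i}(x)=\eps^{-2}+\eps^{-1}q_{\eps,i}(x)$. Its generator and drift are
\[
\calL_\eps f(x)=\sum_{i\le2d}r_{\eps,i}(x)\big(f(x+\eps k_i)-f(x)\big),
\qquad b_\eps(x)=\sum_{i\le2d}q_{\eps,i}(x)k_i .
\]
The empirical measure $\xi^{\eps,N}_t$, which gives mass $1/N$ to each particle, is the Markov chain with transitions
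\begin{equation}\label{chain}
\begin{aligned}
\xi&\to\xi+N^{-1}(\del_{x+\eps k_i}-\del_x) &&\text{at rate } N\xi(x)r_{\eps,i}(x),\\
\xi&\to\xi+N^{-1}(\del_x-\del_{x^*(\xi)}) &&\text{at rate } N\xi(x).
\end{aligned}
\end{equation}
Here $x^*(\xi)$ maximizes $x\mapsto\xi(x)$, with ties resolved by a fixed total order on $\calS_\eps$. The removal measure is $\beta^{\eps,N}(dx,dt)=\del_{x^*(\xi^{\eps,N}_t)}(dx)dt$. The particle density is
\[
U^{\eps,N}_t=\sum_{x\in\calS_\eps}\xi^{\eps,N}_t(x)\,\iota_x,
\qquad \iota_x=\eps^{-d}1_{Q_x},\qquad Q_x=x+[0,\eps)^d .
\]

We write $|\cdot|_p$ for $\Ll_p$ norms, $\lan\cdot,\cdot\ran$ for the integral of a function against a function or a measure on $\R^d$, $u_t$ for $u(\cdot,t)$, and
$\om(f,\ell)=\sup_{|x-y|\le\ell}|f(x)-f(y)|$. The space $\calM(\R^d)$ of finite measures carries the weak topology, and $D(\R_+,\calM(\R^d))$ the Skorohod topology.

\begin{assumption}[Drift]\label{as1}
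(i) There is $b\in C^1_b(\R^d,\R^d)$, with $\nabla b$ Lipschitz, such that $\sup_{\calS_\eps}|b_\eps-b|\to0$ as $\eps\to0$.

(ii) For small $\eps$, the functions $q_{\eps,i}$ are Lipschitz on $\calS_\eps$ with a common constant. Moreover, $\eps|q_{\eps,i}|_\iy\to0$ as $\eps\to0$.
\end{assumption}

\begin{assumption}[Initial condition]\label{as2}
There are a uniformly continuous probability density $u_0$ on $\R^d$ and probability mass functions $\bu_0^{(\eps)}$ on $\calS_\eps$ such that

(i) for each $\eps$, $\xi_0^{\eps,N}\to\sum_x\bu_0^{(\eps)}(x)\del_x$ in probability as $N\to\iy$;

(ii) $\sup_{\calS_\eps}|\eps^{-d}\bu_0^{(\eps)}-u_0|\to0$ as $\eps\to0$.
\end{assumption}

Let $\calL f=\Delta f+b\cdot\nabla f$ and $\calL^*f=\Delta f-\nabla\cdot(bf)$. Let $\U$ consist of the continuous functions $u:\R^d\times\R_+\to\R_+$ such that, for every $T$,
\[
\sup_{t\le T}|u_t|_\iy<\iy,\qquad \lim_{\ell\to0}\sup_{t\le T}\om(u_t,\ell)=0 .
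\]
Let $\calM^{(1)}$ consist of the measures $\beta$ on $\R^d\times\R_+$ with $\beta(\R^d\times[0,T])=T$ for all $T$. Convergence in $\calM^{(1)}$ means weak convergence on each $\R^d\times[0,T]$. For $\beta\in\calM^{(1)}$ we write $\beta=\beta_t(dx)dt$ with probability measures $\beta_t$. We say that $\beta\in\bB^u$ if, for a.e.\ $t$, the measure $\beta_t$ is carried by $\{x:u_t(x)=|u_t|_\iy\}$. The free obstacle problem is
\begin{equation}\label{pde}
\pl_tu=\calL^*u+u-\beta,\qquad u(\cdot,0)=u_0,\qquad\beta\in\bB^u .
\end{equation}

\begin{definition}[Solution to \eqref{pde}]
A pair $(u,\beta)\in\U\times\calM^{(1)}$ solves \eqref{pde} if $\beta\in\bB^u$ and, for all $t\ge0$ and $\ph\in C_c^\iy(\R^d)$,
\begin{equation}\label{weak}
\lan\ph,u_t\ran+\int_{\R^d\times[0,t]}\ph\,d\beta
=\lan\ph,u_0\ran+\int_0^t\lan\calL\ph+\ph,u_s\ran ds .
\end{equation}
\end{definition}

\begin{theorem}\label{th}
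Suppose that Assumptions \ref{as1} and \ref{as2} are satisfied.

(a) Problem \eqref{pde} has exactly one solution $(u,\beta)$ in $\U\times\calM^{(1)}$. The function $u$ is bounded on $\R^d\times\R_+$.

(b) Put $\xi_t(dx)=u(x,t)dx$. For some sequence $\eps_N\downarrow0$,
\[
(\xi^{\eps_N,N},\beta^{\eps_N,N})\to(\xi,\beta)
\quad\text{in probability in } D(\R_+,\calM(\R^d))\times\calM^{(1)} .
\]
In fact, this holds for every sequence $\eps_N\to0$ such that
\begin{equation}\label{cond}
N\eps_N^{d+2}\to\iy\qquad\text{and}\qquad\E|U_0^{\eps_N,N}-u_0|_2^2\to0 .
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{th} contains \cite[Theorem 1.5]{AMW} and adds the criterion \eqref{cond}. Boundedness of $u$ on $\R^d\times\R_+$ is part of the definition of a solution in \cite{AMW}, whereas here it is a conclusion. In place of Assumption \ref{as1}(ii), that paper requires the $q_{\eps,i}$ to be uniformly bounded and Lipschitz, with Lipschitz difference quotients. The bound is printed there as $q_{\eps,i}\le C_1$, but it is used in \cite[Section 4]{AMW} as a bound on $|q_{\eps,i}|$. Some lower bound is needed, since $q_{\eps,i}\equiv-1/(2\eps)$ would halve the diffusion coefficient.
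\end{remark}

\subsection{Related work}
The proof in \cite{AMW} has four parts. Tightness as $N\to\iy$ leads to a system of ODE on $\calS_\eps$. A coupling of two random walks, combined with an invariance principle, controls the modulus of continuity of its solution uniformly in $\eps$. A second compactness argument sends $\eps\to0$. Finally, uniqueness for \eqref{pde} is proved by an energy estimate. Atar, Mytnik and Schickentanz \cite{AMS} treat a Brownian version of the model on the line, with bounded measurable drift. They too proceed by tightness, identification of limit points and PDE uniqueness.

We take two ideas from \cite{AMW}, though none of its results. The first is to exploit the monotonicity of $u\mapsto\bB^u$ in an $\Ll_2$ estimate after mollification, which is done there for two solutions of \eqref{pde}. The second is to propagate a modulus of continuity by synchronous coupling, which we need only for the linear equation.

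The other ingredients also have precedents. Alternating a free evolution with a cut is the basis of the barrier method for the $N$-particle branching Brownian motion \cite{DFPS}. The authors of \cite{AMW} report that they did not succeed in deriving uniqueness from such a scheme; we use one for existence only. Comparing a lattice density directly with a PDE solution in $\Ll_2$, when there are many more than $\eps^{-2}$ particles per site, goes back to Arnold and Theodosopulu \cite{AT} for reaction--diffusion models. See \cite{Rei} for a variational treatment of such models, and \cite{MM} for a consistency--stability approach to other hydrodynamic limits. Deducing uniqueness from the convergence of one approximation to every solution is a familiar device for nonlinear semigroups \cite{Ben} and conservation laws \cite{Kuz}.

\subsection{Sketch of the proof}
We solve the PDE first, without reference to the grid. In Section \ref{sec2} we run the linear equation for time $1/n$, replace the resulting profile $f$ by $f\wedge h$ with $h$ chosen to restore unit mass, and repeat. Since $\om(f\wedge h,\ell)\le\om(f,\ell)$, the scheme inherits its equicontinuity from the linear flow, and a subsequence converges to a solution.

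In Section \ref{sec3} we take any solution $(u,\beta)$, mollify $u$ to get $v$, and apply Dynkin's formula to $|U^{\eps,N}_t-v_t|_2^2$. Particles are removed exactly where $U^{\eps,N}$ is maximal, and $v$ loses mass only where it is nearly maximal. The removal terms therefore have a favorable sign, up to an error controlled by the continuity of $u$ alone. This is why no regularity estimate on the grid is required. It follows that the particle system converges to every solution, and so there is only one.

\subsection{An example and an open problem}

\begin{example}[Independent initial positions]\label{ex}
Sample $N$ independent points from $u_0$ and move those in $Q_x$ to $x$. With $\bar U=\E U_0^{\eps,N}$, the binomial variance formula gives $\E|U_0^{\eps,N}-\bar U|_2^2\le(N\eps^d)^{-1}$. Also $|\bar U-u_0|_2^2\le2\om(u_0,\sqrt d\,\eps)$. Hence every sequence $\eps_N\to0$ with $N\eps_N^{d+2}\to\iy$ satisfies \eqref{cond}.
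\end{example}

\begin{problem}
In Example \ref{ex}, does convergence persist if one only assumes $\eps_N\to0$ and $N\eps_N^d/\log N\to\iy$?
\end{problem}

\section{From splitting scheme to PDE}\label{sec2}

This section establishes existence.

\begin{proposition}\label{prop1}
Problem \eqref{pde} has a solution $(u,\beta)$ with $u$ bounded on $\R^d\times\R_+$.
\end{proposition}

Throughout, $\eta_\del=\del^{-d}\eta(\cdot/\del)$, where $\eta$ is a smooth probability density supported in the unit ball. We begin with the balance of mass.

\begin{lemma}\label{mass}
Let $u\in\U$ and a nonnegative Radon measure $\beta$ on $\R^d\times\R_+$ satisfy \eqref{weak}. Then $\beta\in\calM^{(1)}$ if and only if $|u_t|_1=1$ for all $t$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ let $\psi_\theta(x)=\exp(-\theta\sqrt{1+|x|^2})$. Then $|\nabla\psi_\theta|+|\Delta\psi_\theta|\le(d+2)\psi_\theta$. Let $\chi\in C_c^\iy(\R^d)$ be radially nonincreasing and equal to $1$ near the origin. Put $\ph=\psi_\theta\chi(\cdot/m)$ in \eqref{weak} and let $m\to\iy$, using monotone convergence on the left and dominated convergence on the right. This shows that \eqref{weak} holds for $\ph=\psi_\theta$ provided $\int_0^t\lan\psi_\theta,u_s\ran ds<\iy$.

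The proviso holds for $\theta>0$, because $u$ is bounded on $\R^d\times[0,t]$. Dropping the $\beta$ term and applying Gronwall's lemma, we get $\lan\psi_\theta,u_t\ran\le e^{ct}$ with $c$ independent of $\theta$. Thus $|u_t|_1\le e^{ct}$, and we may take $\theta=0$:
\[
|u_t|_1-1=\int_0^t(|u_s|_1-1)ds+t-\beta(\R^d\times[0,t]).
\]
Both implications follow from this identity.
\end{proof}

Next we recall the linear theory. We have $\calL^*+1=\Delta-b\cdot\nabla+V$ with $V=1-\nabla\cdot b$, and both $b$ and $V$ are bounded and Lipschitz. The following facts are then classical \cite[Chapter 6, \S\S4--5]{Fri}. The diffusion generated by $\calL$ has a transition density $p_t(y,x)$, which is bounded for each $t>0$. For $f\in C_b(\R^d)$, the function
\[
S_tf(x)=e^t\int f(y)p_t(y,x)dy,\qquad S_0f=f,
\]
is continuous on $\R^d\times\R_+$ and solves $\pl_tw=\calL^*w+w$ classically for $t>0$. It has the Feynman--Kac representation
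\begin{equation}\label{FK}
S_tf(x)=\E\Big[f(Y^x_t)\exp\int_0^tV(Y^x_s)ds\Big],
\qquad Y^x_t=x-\int_0^tb(Y^x_s)ds+\sqrt2W_t,
\end{equation}
where $W$ is a standard Brownian motion. In particular, $S$ is an order preserving semigroup, and $|S_tf|_1=e^t|f|_1$ for $f\ge0$.

\begin{proof}[Proof of Proposition \ref{prop1}]
\emph{Step 1: The scheme.}
Being uniformly continuous and integrable, $u_0$ is bounded. Fix $n\ge1$, let $t_k=k/n$, and define $w^n_0=u_0$,
\[
w^n_t=S_{t-t_k}w^n_{t_k}\quad(t_k\le t<t_{k+1}),
\qquad w^n_{t_k}=w^n_{t_k-}\wedge h_k\quad(k\ge1).
\]
The constant $h_k$ is chosen so that $|w^n_{t_k}|_1=1$. This is possible because $h\mapsto|w^n_{t_k-}\wedge h|_1$ increases continuously from $0$ to $e^{1/n}$. Record the removed mass in
\[
\mu^n(dx,dt)=\sum_{k\ge1}(w^n_{t_k-}(x)-h_k)^+dx\,\del_{t_k}(dt).
\]
By construction, $(w^n,\mu^n)$ satisfies \eqref{weak}, and $w^n_t(x)=|w^n_t|_\iy$ for every $(x,t)$ in the support of $\mu^n$. Moreover, for $s\le t$,
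\begin{equation}\label{basic}
1\le|w^n_t|_1\le e^{1/n},\qquad 0\le w^n_t\le S_{t-s}w^n_s,\qquad
\mu^n(\R^d\times[s,t])\le2(t-s+\tfrac1n).
\end{equation}

\emph{Step 2: Compactness.}
Let $K$ bound $|V|$ and the Lipschitz constants of $b$ and $V$. By \eqref{FK} and \eqref{basic}, $w^n_t\le e^K|u_0|_\iy$ for $t\le1$, while $w^n_t\le S_1w^n_{t-1}\le e^2\sup p_1$ for $t\ge1$. So $w^n\le M$ on $\R^d\times\R_+$, with $M$ independent of $n$.

If $|x-y|\le\ell$, then $|Y^x_s-Y^y_s|\le e^{Ks}\ell$ by Gronwall's lemma. The corresponding exponents in \eqref{FK} therefore differ by at most $(e^{Kt}-1)\ell$, and for $|f|_\iy\le M$ we get
\[
\om(S_tf,\ell)\le e^{Kt}\big[\om(f,e^{Kt}\ell)+M(e^{Kt}-1)\ell\big].
\]
In terms of $\Omega(f,\ell)=\om(f,\ell)+M\ell$, this gives $\Omega(S_tf,\ell)\le e^{Kt}\Omega(f,e^{Kt}\ell)$. Clearly $\Omega(f\wedge h,\ell)\le\Omega(f,\ell)$. Alternating the two inequalities, we obtain
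\begin{equation}\label{modx}
\om(w^n_t,\ell)\le\om_T(\ell):=e^{KT}\Omega(u_0,e^{KT}\ell),\qquad t\le T,
\end{equation}
where $\om_T(0+)=0$. In particular $|w^n_t-\eta_\del*w^n_t|_\iy\le\om_T(\del)$. Taking $\ph=\eta_\del(x-\cdot)$ in \eqref{weak} and using \eqref{basic} now gives, for every $\del>0$,
\begin{equation}\label{modt}
|w^n_t-w^n_s|_\iy\le2\om_T(\del)+c_\del(t-s+\tfrac1n),\qquad s\le t\le T,
\end{equation}
with $c_\del$ independent of $n$.

Choose a subsequence along which $w^n$ converges on a countable dense subset of $\R^d\times\R_+$ and $\mu^n$ converges vaguely to a Radon measure $\beta$. By \eqref{modx} and \eqref{modt}, as in the Arzel\`a--Ascoli theorem, $w^n$ converges locally uniformly to a continuous function $u$. We have $0\le u\le M$, and $u\in\U$ by \eqref{modx}.

\emph{Step 3: The limit solves \eqref{pde}.}
By the last bound in \eqref{basic}, $\beta$ charges no set $\R^d\times\{t\}$. Hence \eqref{weak} passes to the limit for every $t$. Since $w^n_t\le S_tu_0\in\Ll_1$, dominated convergence gives $|u_t|_1=1$, and so $\beta\in\calM^{(1)}$ by Lemma \ref{mass}. Finally, each point $(x,t)$ in the support of $\beta$ is a limit of points $(x_n,s_n)$ in the supports of $\mu^n$. For every $y$ we have $w^n(x_n,s_n)\ge w^n(y,s_n)$, and therefore $u(x,t)\ge u(y,t)$. Thus $\beta\in\bB^u$.
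\end{proof}

\section{From particle system to PDE}\label{sec3}

Convergence and uniqueness both come from the following estimate.

\begin{proposition}\label{prop2}
Let $(u,\beta)\in\U\times\calM^{(1)}$ be any solution to \eqref{pde}, and let $T>0$. There are a constant $C$ and numbers $\alpha_\eps$, tending to $0$ with $\eps$, such that for all small $\eps$, all $N$ and all $\lambda>0$,
\[
\PP\Big(\sup_{t\le T}|U^{\eps,N}_t-u_t|_2^2>\lambda\Big)
\le\frac C\lambda\Big(\E|U^{\eps,N}_0-u_0|_2^2+\alpha_\eps+\frac1{N\eps^{d+2}}\Big).
\]
\end{proposition}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{th}]
\emph{Step 1: Choice of $\eps_N$.}
Let $\bar U^\eps=\sum_x\bu_0^{(\eps)}(x)\iota_x$. For probability measures on $\calS_\eps$, weak convergence implies convergence in total variation. So Assumption \ref{as2}(i) and bounded convergence give $\E|U_0^{\eps,N}-\bar U^\eps|_2^2\to0$ as $N\to\iy$, for each $\eps$. By Assumption \ref{as2}(ii) and the uniform continuity of $u_0$, we have $|\bar U^\eps-u_0|_2^2\le2|\bar U^\eps-u_0|_\iy\to0$ as $\eps\to0$. A diagonal choice yields $\eps_N\downarrow0$ satisfying \eqref{cond}.

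\emph{Step 2: Convergence to any solution.}
Let $\eps_N\to0$ satisfy \eqref{cond}, and write $(\xi^N,\beta^N,U^N)$ for the corresponding processes. Let $(u,\beta)$ be any solution and $\xi_t=u_t\,dx$. For $\ph\in C_c(\R^d)$, Proposition \ref{prop2} gives
\begin{equation}\label{cvxi}
\sup_{t\le T}|\lan\ph,\xi^N_t-\xi_t\ran|
\le\om(\ph,\sqrt d\,\eps_N)+|\ph|_2\sup_{t\le T}|U^N_t-u_t|_2\to0
\end{equation}
in probability. For $\ph\in C_c^\iy(\R^d)$, Dynkin's formula for the chain \eqref{chain} reads
\[
\lan\ph,\xi^N_T\ran+\int_{\R^d\times[0,T]}\ph\,d\beta^N
=\lan\ph,\xi^N_0\ran+\int_0^T\lan\calL_{\eps_N}\ph+\ph,\xi^N_s\ran ds+m^N_T .
\]
The martingale $m^N$ has jumps of size $O(N^{-1})$ at total rate $O(N\eps_N^{-2})$, so $\E(m_T^N)^2=O(N^{-1}\eps_N^{-2})\to0$. By Taylor's formula and Assumption \ref{as1}, $\sup_{\calS_\eps}|\calL_\eps\ph-\calL\ph|\to0$. Apply \eqref{cvxi} to $\ph$ and $\calL\ph$, and compare with \eqref{weak}. This yields
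\begin{equation}\label{cvbeta}
\int_{\R^d\times[0,T]}\ph\,d\beta^N\to\int_{\R^d\times[0,T]}\ph\,d\beta
\end{equation}
in probability.

Every subsequence has a further subsequence along which, almost surely, the limits \eqref{cvxi} and \eqref{cvbeta} hold for all rational $T$ and all $\ph$ in a countable, uniformly dense subset of $C_c^\iy(\R^d)$. The measures $\xi^N_t$ and $\xi_t$ have mass $1$ (the latter by Lemma \ref{mass}), and $\beta^N,\beta\in\calM^{(1)}$. So these limits extend to all $T$ and all $\ph\in C_c(\R^d)$. Consequently $\xi^N_{t_N}\to\xi_t$ vaguely whenever $t_N\to t$, and $\beta^N\to\beta$ vaguely on each $\R^d\times[0,T]$. As no mass is lost, both limits hold weakly. The first means that $\xi^N\to\xi$ locally uniformly in time, hence in the Skorohod topology. This proves that $(\xi^N,\beta^N)\to(\xi,\beta)$ in probability.

\emph{Step 3: Existence and uniqueness.}
Proposition \ref{prop1} provides a bounded solution. The sequence in Step 1 was chosen without reference to any solution. By Step 2 and the uniqueness of limits in probability, all solutions have the same $(\xi,\beta)$, and by continuity they have the same $u$.
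\end{proof}

It remains to prove Proposition \ref{prop2}. Fix $(u,\beta)$ and $T$. Below, $c$ denotes constants that do not depend on $\eps$, $N$ or $t\le T$. Put
\[
\del=\Big(\eps+\eps\max_i|q_{\eps,i}|_\iy\Big)^{1/3},\qquad
\alpha=\alpha_\eps=\del+\sup_{t\le T}\om(u_t,\del)+\sup_{\calS_\eps}|b_\eps-b| .
\]
Then $\alpha\to0$ as $\eps\to0$, and we take $\eps$ so small that $\alpha\le1/2$. We drop $\eps$ and $N$ from $q$, $r$ and $U$.

Extend $q_i$ and $r_i$ to $\R^d$ by making them constant on each $Q_x$. Then $\calL_\eps$ is a bounded operator on $\Ll_2(\R^d)$, with adjoint
$\calL_\eps^*f=\sum_i[(r_if)(\cdot-\eps k_i)-r_if]$. Define the discrete gradient $D=(D_1,\ldots,D_d)$ and its adjoint by
\[
D_jf=\frac{f(\cdot+\eps e_j)-f}\eps,\qquad
D^*g=\sum_{j\le d}\frac{g_j(\cdot-\eps e_j)-g_j}\eps .
\]
Pairing the directions $j$ and $j+d$ shows that $\calL_\eps^*f=D^*g$ for the flux $g_j=\eps[r_jf-(r_{j+d}f)(\cdot+\eps e_j)]$. Equivalently,
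\begin{equation}\label{flux}
\calL^*_\eps f=D^*(\tilde bf-aDf),
\end{equation}
where $\tilde b_j=q_j-q_{j+d}(\cdot+\eps e_j)$ and $a$ is the diagonal matrix with entries $a_j=1+\eps q_{j+d}(\cdot+\eps e_j)$. By the definitions of $\del$ and $\alpha$, and since $q_i$ and $b$ are Lipschitz,
\begin{equation}\label{coef}
|a_j-1|_\iy\le\del^3\le\tfrac12,\qquad|\tilde b-b|_\iy\le c\alpha .
\end{equation}

Let $v_t=\eta_\del*u_t$ and $\gamma_t=\eta_\del*\beta_t$. These are probability densities, by Lemma \ref{mass}. The next lemma says that they nearly solve the discrete analogue of \eqref{pde}.

\begin{lemma}\label{cons}
The map $t\mapsto v_t$ is Lipschitz from $[0,T]$ to $\Ll_2(\R^d)$, and $|v_t-u_t|_2^2\le2\alpha$. For a.e.\ $t\le T$,
\begin{gather}
\pl_tv=\calL^*_\eps v+v-\gamma+D^*G+R,\qquad\text{where }\ |G_t|_2+|R_t|_\iy\le c\alpha,\label{c1}\\
\lan v_t,\gamma_t\ran\ge|v_t|_\iy-2\alpha.\label{c2}
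\end{gather}
\end{lemma}

\begin{proof}
We have $|v_t-u_t|_\iy\le\alpha$ and $|v_t-u_t|_1\le2$, which gives the $\Ll_2$ bound. For a.e.\ $t$, every $x$ with $\gamma_t(x)>0$ lies within $\del$ of a maximizer of $u_t$. At such a point, $v_t(x)\ge|u_t|_\iy-2\alpha\ge|v_t|_\iy-2\alpha$. This proves \eqref{c2}.

Let $F_t=\eta_\del*(bu_t)$. Taking $\ph=\eta_\del(x-\cdot)$ in \eqref{weak} gives
\[
v_t=v_0+\int_0^t(\Delta v_s-\nabla\cdot F_s+v_s-\gamma_s)ds .
\]
For fixed $\del$ the integrand is bounded in $\Ll_2$, whence the Lipschitz property. By \eqref{flux}, the equation in \eqref{c1} holds with
\[
G=F-\tilde bv+(a-I)Dv,\qquad R=(\Delta v+D^*Dv)-(\nabla\cdot F+D^*F).
\]
Spatial derivatives of order $k$ of $v$ and $F$ are $O(\del^{-k})$ in both $\Ll_2$ and $\Ll_\iy$, because $u_t$ is bounded in $\Ll_1\cap\Ll_\iy$. Taylor's formula and $\eps\le\del^3$ give
$|R|_\iy\le c(\eps^2\del^{-4}+\eps\del^{-2})\le c\del$.
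Since $b$ is Lipschitz, $|F-bv|\le c\del v$ pointwise. Hence \eqref{coef} gives
$|G|_2\le c\alpha|v|_2+\del^3|\nabla v|_2\le c\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Let $\Lambda_t=\iota_{x^*(\xi^{\eps,N}_t)}$. This is a probability density, and $\lan U_t,\Lambda_t\ran=|U_t|_\iy$. By \eqref{chain}, the sum of the possible jumps of $U$, weighted by their rates, is $\calL^*_\eps U+U-\Lambda$. Each jump has squared $\Ll_2$ norm at most $2N^{-2}\eps^{-d}$, and the total rate is at most $cN\eps^{-2}$. So the sum $J$ of these squared norms, weighted by the rates, satisfies $J\le c/(N\eps^{d+2})$.

Put $Z=U-v$. For fixed $\eps$ and $N$, both $|Z_t|_2$ and the total jump rate are bounded. By Dynkin's formula and \eqref{c1}, the process $|Z_t|_2^2-\int_0^t(2A_s+J_s)ds$ is a martingale on $[0,T]$, where
\[
A=\lan Z,\gamma-\Lambda\ran+\lan Z,\calL_\eps^*Z-D^*G\ran+\lan Z,Z-R\ran .
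\]
We bound the three terms for a.e.\ $t$. As $\gamma$ and $\Lambda$ are probability densities, \eqref{c2} gives
\[
\lan Z,\gamma-\Lambda\ran
=\big(\lan U,\gamma\ran-|U|_\iy\big)+\big(\lan v,\Lambda\ran-\lan v,\gamma\ran\big)\le0+2\alpha .
\]
By \eqref{flux}, \eqref{coef} and \eqref{c1},
\[
\lan Z,\calL_\eps^*Z-D^*G\ran
\le\lan DZ,\tilde bZ-G\ran-\tfrac12|DZ|_2^2
\le\tfrac12|\tilde bZ-G|_2^2\le c(|Z|_2^2+\alpha).
\]
Since $|Z|_1\le2$, we also have $\lan Z,Z-R\ran\le|Z|_2^2+c\alpha$.

With $\kappa=\alpha+1/(N\eps^{d+2})$, these bounds give $2A+J\le c_0(|Z|_2^2+\kappa)$, for a constant $c_0$ independent of $\eps$ and $N$. Therefore $e^{-c_0t}(|Z_t|_2^2+\kappa)$ is a nonnegative supermartingale on $[0,T]$. The maximal inequality yields
\[
\PP\Big(\sup_{t\le T}|Z_t|_2^2+\kappa>\frac\lambda4\Big)
\le\frac{4e^{c_0T}}\lambda\big(\E|Z_0|_2^2+\kappa\big).
\]
By Lemma \ref{cons}, $|U_t-u_t|_2^2\le4(|Z_t|_2^2+\kappa)$ and $|Z_0|_2^2\le2|U_0-u_0|_2^2+4\alpha$. The proposition follows.
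\end{proof}

\end{document}
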